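\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\UT}{\mathrm{UT}}
\DeclareMathOperator{\Int}{int}

\title{Ribbons, Ramps, and Legendrian Lens Space Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Grigsby proved that a grid diagram for a link in a lens space determines a Legendrian representative of its mirror in a universally tight contact structure, and that all Legendrian links arise in this way. We give a simpler proof, with no case analysis of corners, cusps or crossings. A diagram defines an explicit union of annuli, and a scaling argument shows that these carry exactly one Legendrian isotopy class. Conversely, after a preliminary isotopy, a single linear interpolation takes any Legendrian link to one carried by the annuli of a diagram.
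\end{abstract}
\maketitle

\section{Introduction}

A grid diagram records a link by finitely many marked points on a Heegaard torus. In $S^3$ the same points also record a Legendrian link \cite{OST}. Baker, Grigsby and Hedden \cite{BGH} introduced grid diagrams for lens spaces, and Baker and Grigsby found their contact-geometric meaning. Our purpose is to reprove the main theorem of the latter paper, \cite[Theorem 4.4]{BG}.

\begin{theoremA}
A grid diagram for a link $K\subset L(p,q')$ determines a Legendrian representative $\cL_K$ of $m(K)$ in $(-L(p,q'),\xi_{\UT})$, uniquely up to Legendrian isotopy. Every Legendrian isotopy class of links in $(-L(p,q'),\xi_{\UT})$ comes from a grid diagram.
\end{theoremA}

The mirror $m(K)$ is defined in Section~\ref{sec:notation} and the contact structure $\xi_{\UT}$ in Section~\ref{sec:contact}.

The proof has two parts. First, we take a meridian disk for each row and column of a diagram and a band for each marking. The result is a union of annuli, called a \emph{ribbon}, and $\cL_K$ is any Legendrian link that projects injectively along the Reeb flow onto core curves of these annuli. Second, we cut a given Legendrian link into $1$--jets of functions with slopes between $0$ and $1$, using one partition of the base for all strands. We deform each function linearly to a \emph{ramp}, which has slope $1$ on a central interval and slope $0$ elsewhere. Of two nearby strands, the steeper gets the larger central interval. It therefore remains the steeper, and the strands never collide. The corners of the ramps are the markings of the diagram.

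Section~\ref{sec:ribbons} treats ribbons in general, and Section~\ref{sec:grids} proves the theorem. In Section~\ref{sec:compare} we check that our $\cL_K$ is the link constructed in \cite{BG}.

\subsection{Motivation}
The original proof first sets up a dictionary between Legendrian links and generic toroidal fronts. A diagram of grid number $n$ then gives $2^{2n}$ fronts. These are compared by pushing strands across the cores of the Heegaard solid tori, an argument in two cases that uses singular limiting diagrams and a Reidemeister move \cite[Proposition 4.6]{BG}; see also the flips of \cite{MM}. For the converse, a front is normalized at its cusps and its tangencies of slope $-1$, and is then approximated by staircases \cite[Lemma 4.8]{BG}. Later treatments in $\R^3$ and $S^3$ likewise prescribe the staircases separately near the singular points of the front \cite[\S3.2]{Pr1}, \cite[\S3.2]{DP}.

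A ribbon contains whole meridian disks, so it involves no choice of how to pass around a core. The comparison of slopes applies to all nearby strands alike, so cusps and crossings need no models. Apart from calculus, we use only Sard's theorem (with parametric transversality) and the fact that homotopic essential simple closed curves in an annulus are isotopic \cite[Proposition 1.10]{FM}. We do not revisit the results of \cite{BG} on grid moves and Thurston--Bennequin numbers.

\subsection{Acknowledgments}
Several ingredients are borrowed. The Legendrian polygon of a diagram appears in \cite[Remark 4.7]{BG} and is central to \cite{DP}. Piecewise Legendrian links with two slopes appear in \cite{MM}, and \cite{Pr2} gives a general smoothing theory for such links. Ribbons are due to Giroux \cite{Gi}. Ours is a toroidal version of the surface of a fence diagram \cite{Ru}, which Baader and Ishikawa recognized as a ribbon \cite{BI}. Lemma~\ref{lem:carry} is a version, for annuli, of Legendrian realization \cite{Ka,Ho} and its uniqueness \cite[Theorem 2.7]{LOSS}, \cite{St}; we prove it directly. Replacing a function by centered pulses with the same local averages is the engineers' pulse-width modulation. We do not know of an earlier use of the nesting of these pulses to produce a Legendrian isotopy.

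\section{Notation and Orientation Conventions}\label{sec:notation}

Fix $p\ge1$ and integers $q,q'$ with $qq'\equiv-1\pmod p$. We orient $L(p,q)$ as $-p/q$ surgery on the unknot, and write
\[M=L(p,q)\cong-L(p,q').\]
The \emph{mirror} $m(K)$ of $K\subset L(p,q')$ is the same link regarded in $M$. Links are oriented, and Legendrian links are smooth. Numbered references to \cite{BG} follow its arXiv version.

\section{$\xi_{\UT}$ and Ribbons in Lens Spaces}

\subsection{Coordinates for $\xi_{\UT}$}\label{sec:contact}
We realize $M$ as the quotient of $S^3\subset\C^2$ by $(u_1,u_2)\mapsto(\omega^qu_1,\omega u_2)$, where $\omega=e^{2\pi i/p}$. With $\theta_j=\arg u_j$ and $t=|u_1|^2$, the structure $\xi_{\UT}$ is the kernel of
\[\alpha=t\,d\theta_1+(1-t)\,d\theta_2.\]
(The weights are listed in the other order in \cite{BG}; exchanging $u_1$ and $u_2$ preserves $\alpha$.) The Reeb field is $\partial_{\theta_1}+\partial_{\theta_2}$.

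Let $\Lambda$ be the lattice generated by $(2\pi,0)$ and $\frac{2\pi}{p}(q,1)$ in the $(\theta_1,\theta_2)$--plane, and let $\Sigma=\R^2/\Lambda$. The horizontal and vertical circles of $\Sigma$ have length $2\pi$, and are indexed by $\theta_2$ and $\theta_1$, respectively, modulo $2\pi/p$. One obtains $M$ from $\Sigma\times[0,1]$ by collapsing the horizontal circles at $t=0$ and the vertical circles at $t=1$. We call the circles $\{t=0\}$ and $\{t=1\}$ of $M$ the \emph{axes}. Their complement is covered by $\R^2\times(0,1)$, where
\begin{equation}\label{eq:jet}
\alpha=dz-t\,dx\qquad\text{for}\quad x=\theta_2-\theta_1,\quad z=\theta_2.
\end{equation}
In the coordinates $(x,z,t)$ the Reeb field is $\partial_z$, and the $1$--jet $(x,f(x),f'(x))$ of a function is Legendrian.

\subsection{Ribbons}\label{sec:ribbons}
Let $F\subset M$ be a surface transverse to the Reeb field, and put $\lambda=\alpha|_F$. Then $d\lambda$ is an area form, and $\iota_Yd\lambda=\lambda$ defines a vector field $Y$ on $F$.

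\begin{definition}
Suppose $F$ is a finite disjoint union of open annuli, each with an oriented core. It is a \emph{ribbon} of thickness $\epsilon$ if:
\begin{itemize}
\item[(R1)] the Reeb flow maps $F\times(-\epsilon,\epsilon)$ diffeomorphically onto an open set $U\subset M$;
\item[(R2)] each compact subset of $F$ lies in a compact subset that the forward flow of $-Y$ maps into itself.
\end{itemize}
Let $\Pi\colon U\to F$ be the projection. The ribbon \emph{carries} a Legendrian link $\cL\subset U$ if $\Pi|_{\cL}$ is injective and $\Pi(\cL)$ consists of one curve in each annulus, homotopic to its oriented core.
\end{definition}

A Legendrian link is nowhere tangent to the Reeb field, so $\Pi|_{\cL}$ is then an embedding. Sliding along the fibers of $\Pi$ shows that $\cL$ has the link type of the cores.

\begin{lemma}\label{lem:carry}
Every ribbon carries a Legendrian link, and any two links that it carries are Legendrian isotopic.
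\end{lemma}

\begin{proof}
Our isotopies will stay in $U$, so we may assume that $F$ is one annulus. On $U$ we have $\alpha=dr+\lambda$, where $r$ is Reeb time; extend this form to $F\times\R$. For $0<k\le1$ let $\phi_k$ be the time $\log k$ flow of $Y$, which exists by (R2). As $\phi_k^*\lambda=k\lambda$, the maps
\[\Phi_k(w,r)=(\phi_k(w),kr)\]
are contact embeddings of $F\times\R$ into itself, with $\Phi_1=\mathrm{id}$. They send $U$ into $U$, and for small $k$ they send any given compact set into $U$. It is therefore enough to find the link and the isotopy in $F\times\R$. There, an embedded loop $c\subset F$ with $\int_c\lambda=0$ lifts to a Legendrian knot, uniquely up to translation in $r$.

Let $c_s$, $0\le s\le1$, be a smooth family of embedded loops homotopic to the core, and put $e_s=\int_{c_s}\lambda$. Choose a closed $1$--form $\beta$ with integral $1$ over the core, and let $\psi_\sigma$ be the local flow of the field $Z$ with $\iota_Zd\lambda=\beta$. By Cartan's formula, $\psi_\sigma$ adds $\sigma$ to the integral of $\lambda$ over such a loop. By (R2) all the loops $\phi_k(c_s)$ lie in one compact set. Hence for small $k$ the embedded loops
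\[c_s'=\psi_{-ke_s}\bigl(\phi_k(c_s)\bigr)\]
are defined. They satisfy $\int_{c_s'}\lambda=0$, so they lift to a Legendrian isotopy.

A constant family $c_s$ gives existence. If $\cL_0$ and $\cL_1$ are carried, let $c_s$ be an isotopy between their projections. Then $e_0=e_1=0$, so the lifted isotopy joins translates of $\Phi_k(\cL_0)$ and $\Phi_k(\cL_1)$. These are Legendrian isotopic to $\cL_0$ and $\cL_1$.
\end{proof}

\section{Grid Diagrams and Legendrian Links}\label{sec:grids}

\begin{definition}[\cite{BGH}]
Give $T^2=\R^2/\Z^2$ coordinates $(v,w)$. For $0\le i<n$, the circles $w=\frac in$ cut $T^2$ into $n$ \emph{rows}, and the circles $v+\frac{q'}{p}w=\frac{i}{pn}$ cut it into $n$ \emph{columns}. A \emph{grid diagram} $G_K$ places markings $X$ and $O$ in the resulting cells, one of each kind in every row and every column.
\end{definition}

Write $L(p,q')=V^{\mathrm{row}}\cup V^{\mathrm{col}}$, where $T^2=\partial V^{\mathrm{row}}$ and the two families of circles are meridians of the two solid tori. Put each marking at the center of its cell. The link $K$ runs from $X$ to $O$ in meridian disks of $V^{\mathrm{row}}$, and from $O$ to $X$ in meridian disks of $V^{\mathrm{col}}$. By the convention of \cite[\S4.1]{BG}, an $X$ and an $O$ in one cell stand for a split standard Legendrian unknot. We set such pairs aside, as is done there.

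\subsection{Transferring $G_K$ to $\Sigma$}\label{sec:dual}
The formula
\[(\theta_1,\theta_2)=2\pi\Bigl(\frac wp,\,-v-\frac{q'}{p}w\Bigr)\]
takes $\Z^2$ onto $\Lambda$ and gives an orientation-preserving identification $T^2\to\Sigma$. Rows become vertical and columns become horizontal. Since $\Sigma\times\{\frac12\}$ is the oriented boundary of $\{t\le\frac12\}$, the identification extends to an orientation-reversing diffeomorphism $L(p,q')\to M$ taking $V^{\mathrm{row}}$ to $\{t\ge\frac12\}$. Transfer the markings and exchange the letters $X$ and $O$. The result is the \emph{dual diagram} $G_K^*$, which is a grid in the following sense.

\begin{definition}
A \emph{grid} is a finite set $G\subset\Sigma$ of distinct points labeled $X$ or $O$, such that each horizontal or vertical circle meeting $G$ contains exactly one $X$ and one $O$. Its \emph{polygon} $P(G)$ is the image of $G\times[0,1]$ in $M$, oriented so that $t$ increases over the $O$'s and decreases over the $X$'s.
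\end{definition}

The polygon $P(G_K^*)$ joins the markings by arcs in meridian disks, so it represents $m(K)$. Any grid can be deformed through grids to some $G_K^*$, by sliding its horizontal and vertical circles to evenly spaced positions.

We now deduce the theorem from Lemma~\ref{lem:carry} and the results of the next three subsections.

\begin{theorem}\label{thm:main}
A grid diagram for a link $K\subset L(p,q')$ determines a Legendrian representative $\cL_K$ of $m(K)$ in $(-L(p,q'),\xi_{\UT})$, uniquely up to Legendrian isotopy. Every Legendrian isotopy class of links in $(-L(p,q'),\xi_{\UT})$ comes from a grid diagram.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:ribbon} gives a ribbon with core $P(G_K^*)$. By Lemma~\ref{lem:carry} it carries exactly one Legendrian isotopy class $\cL_K$, which has link type $m(K)$. By Lemma~\ref{lem:choices} this class depends only on $G_K$.

Conversely, by Proposition~\ref{prop:ramps} any Legendrian link is Legendrian isotopic to one carried by a ribbon of some grid. Deforming that grid to a dual diagram does not change the class, again by Lemma~\ref{lem:choices}.
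\end{proof}

\subsection{Constructing a Ribbon from a Grid}
Choose $h\in(0,\frac12)$ and a smooth nondecreasing function $\kappa(t)$ equal to $0$ for $t\le h$ and to $1$ for $t\ge1-h$. Let $F(G)$ be the union, over all markings $(a,b)\in G$, of the disks
\[\{\theta_2=b,\ t<h\},\qquad\{\theta_1=a,\ t>1-h\}\]
and the bands
\[(\theta_1,\theta_2)=\bigl(a+(1-\kappa(t))y,\ b-\kappa(t)y\bigr),\qquad |y|<\epsilon,\quad 0<t<1.\]
Each band overlaps each of its two disks in a sector.

\begin{lemma}\label{lem:ribbon}
For all $\epsilon$ below a bound depending only on $G$, the surface $F(G)$ is a ribbon of thickness $\epsilon$ with core $P(G)$.
\end{lemma}

\begin{proof}
On the two kinds of disk, $\lambda$ is $t\,d\theta_1$ or $(1-t)\,d\theta_2$, and $Y$ is $t\partial_t$ or $(t-1)\partial_t$. On a band,
\[\lambda=(t-\kappa)\,dy-\kappa'y\,dt,\qquad d\lambda=dt\wedge dy,\qquad Y=(t-\kappa)\partial_t+\kappa'y\,\partial_y.\]
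Thus $d\lambda$ is an area form, so $F(G)$ is orientable and transverse to the Reeb field. Disks and bands alternate along $P(G)$, so they form annuli with core $P(G)$.

The Reeb flow preserves $t$ and translates $\Sigma$ in the direction $(1,1)$. A level set of $t$ in $F(G)$ consists of the horizontal circles through $G$, or the vertical ones, or one short segment of nonpositive or infinite slope through each marking. For small $\epsilon$, its translates by times in $(-\epsilon,\epsilon)$ are disjoint. This gives (R1).

The flow of $-Y$ shrinks the disks and does not increase $|y|$. So for small $\eta>0$ it maps into itself the compact union of the subdisks $t\le h-\eta$ and $t\ge1-h+\eta$ and the subbands $|y|\le\epsilon-\eta$. The interiors of these sets exhaust $F(G)$, which gives (R2).
\end{proof}

Note that for each marking $(a,b)$ the set $U$ contains
\begin{equation}\label{eq:U}
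\{|\theta_2-b|<\epsilon,\ t<h\},\qquad\{|\theta_1-a|<\epsilon,\ t>1-h\},\qquad Q\times[0,1],
\end{equation}
where $Q\subset\Sigma$ is the open square of side $\epsilon$ centered at $(a,b)$.

\subsection{Invariance of the Carried Legendrian Isotopy Class}

\begin{lemma}\label{lem:choices}
The class carried by $F(G)$ is independent of $h$, $\kappa$ and $\epsilon$, and is constant along a path of grids.
\end{lemma}

\begin{proof}
Two choices of $(h,\kappa,\epsilon)$ are joined by a path: shrink $h$ and $\epsilon$, and interpolate $\kappa$ linearly. Consider any path of data $(G,h,\kappa,\epsilon)$, and a link $\cL$ carried at one moment. Since $\cL$ is compact, it lies in $U$ at nearby moments, and the map $\Pi|_{\cL}\colon\cL\to M$ varies continuously in the $C^1$ topology. This map therefore remains an embedding, homotopic in the ribbon to the core. So $\cL$ is still carried, and by Lemma~\ref{lem:carry} the class is locally constant along the path.
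\end{proof}

\subsection{Constructing a Grid from a Legendrian Link}
A \emph{ramp} on a closed interval $J$ is a continuous function that has slope $1$ on a nondegenerate closed interval $I\subset\Int J$ and is constant on either side of $I$. In the coordinates \eqref{eq:jet}, the flat parts of its graph are horizontal in $\Sigma$ and the sloping part is vertical. A ramp is determined by its two end values and the value of $\theta_1=z-x$ on its sloping part. These three numbers can be perturbed independently.

\begin{proposition}\label{prop:ramps}
Every Legendrian link $\cL\subset M$ is Legendrian isotopic to a link carried by $F(G)$ for some grid $G$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Cutting the link.}
Contact vector fields span $TM$, so by parametric transversality a small contact isotopy moves $\cL$ off the axes. On their complement the flow $(x,z,t)\mapsto(x+\mu t,\,z+\mu t^2/2,\,t)$ preserves $\alpha$. Along $\cL$ we have $(\dot x,\dot t)\ne(0,0)$, so $\dot x+\mu\dot t$ has only simple zeros when $\mu$ is a regular value of $-\dot x/\dot t$. We may thus assume that $\dot x$ has finitely many zeros on $\cL$.

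Let $\widetilde\cL$ be the preimage of $\cL$ in $\R^2\times(0,1)$. Since $\cL$ is compact and nowhere tangent to the Reeb field, the Reeb flow embeds $\cL\times[-4\delta,4\delta]$ for some $\delta\in(0,1)$. Hence:
\begin{itemize}
\item[($\star$)] two points of $\widetilde\cL$ with equal $x$, equal $t$, and $z$--coordinates less than $4\delta$ apart must coincide.
\end{itemize}
Choose a discrete $\frac{2\pi}p$--periodic set $S\subset\R$ that contains the critical values of $x|_{\widetilde\cL}$ and has all gaps shorter than $\delta$. Cut $\widetilde\cL$ wherever $x\in S$. Modulo $\Lambda$ there are finitely many \emph{cut points} and \emph{pieces}. Each piece is the $1$--jet of a function $f$ on an interval $J$ between consecutive points of $S$. Here $f$ is $C^1$ on $J$, smooth on $\Int J$, and $0<f'<1$.

\smallskip\noindent
\textbf{Step 2: The grid.}
Let $I_f$ be the interval concentric with $J$ of length $\int_Jf'$. Let $\hat f$ be the ramp that slopes on $I_f$ and has the same end values as $f$. Both functions are monotone, so
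\begin{equation}\label{eq:near}
|f-\hat f|<\delta.
\end{equation}
Call distinct pieces $f,g$ over the same $J$ \emph{neighbors} if $|f-g|<3\delta$ somewhere. Then $|f-g|<4\delta$ on all of $J$, so by ($\star$) the difference $f'-g'$ has no zero in $\Int J$. After exchanging the names if necessary, neighbors therefore satisfy
\begin{equation}\label{eq:nest}
f'<g'\ \text{ on }\Int J\qquad\text{and}\qquad I_f\subset\Int I_g.
\end{equation}

The ramps are specified by one value of $\theta_2=z$ for each cut point and one value of $\theta_1$ for each piece. Perturb these numbers $\Lambda$--equivariantly, so that distinct cut points of $\cL$ have distinct values modulo $2\pi/p$, and likewise for distinct pieces of $\cL$. Modulo $\Lambda$, \eqref{eq:near} and \eqref{eq:nest} are finitely many open conditions on the ramps, so a small perturbation preserves them.

The sloping parts now give segments on distinct vertical circles of $\Sigma$. Consecutive segments are joined by paths in distinct horizontal circles. Following the orientation of $\cL$, mark the start of each vertical segment $O$ and its end $X$. This is a grid $G$. Fix a ribbon $F(G)$ with $2\epsilon<\delta$.

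\smallskip\noindent
\textbf{Step 3: The isotopy.}
Extend each ramp $\hat f$ by constants and convolve it with a smooth, even, nonnegative bump function of integral $1$, the same for all pieces. Call the result $\bar f$. Then $0\le\bar f'\le1$, and $\bar f'\le\bar g'$ for neighbors ordered as in \eqref{eq:nest}. Take the bump so narrow that $|f-\bar f|<\delta$, that $\bar f=\hat f$ near $\partial J$, and that the graph changes only in disjoint neighborhoods of its two corners, inside the squares $Q$ of \eqref{eq:U}.

For $0\le s\le1$ move each piece by
\[(x,f(x),f'(x))\longmapsto(x,f_s(x),f_s'(x)),\qquad f_s=(1-s)f+s\bar f.\]
Near a cut point where the ramps have value $b$, both adjacent pieces are moved by the affine map
\[(x,z,t)\longmapsto\bigl(x,\ (1-s)z+sb,\ (1-s)t\bigr).\]
We thus obtain a homotopy $\gamma_s\colon\cL\to M$ starting at the inclusion. For $s<1$ it is a smooth family of Legendrian immersions missing the axes.

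\emph{Claim. Let $s<1$. If the images of two points of $\widetilde\cL$ have equal $x$, equal $t$, and $z$--coordinates less than $\delta$ apart, then the two points coincide.}

The original points have equal $x$, and their $z$--coordinates are less than $3\delta$ apart. If $x\in S$, both $t$--coordinates were multiplied by $1-s$, so they were equal and ($\star$) applies. If $x\notin S$ and the points are distinct, they are interior points of neighbors $f,g$, which we order as in \eqref{eq:nest}. Then
\[g_s'-f_s'=(1-s)(g'-f')+s(\bar g'-\bar f')>0,\]
so the images have different $t$. This proves the claim.

In particular $\gamma_s$ is an embedding for each $s<1$, and $\gamma_s(\cL)$ is Legendrian isotopic to $\cL$. Since $2\epsilon<\delta$, the claim also shows that $\gamma_s(\cL)$ meets each fiber of $\Pi$ at most once.

Finally, consider $\gamma_1$. Away from the smoothed corners it runs horizontally at $t=0$ or vertically at $t=1$, so in $M$ it rests at a vertex of $P(G)$. At each smoothed corner it crosses from one axis to the other within $Q\times[0,1]$. Hence $\gamma_1$ maps into $U$ and is homotopic there to $P(G)$. The same holds for $\gamma_s$ when $s<1$ is close to $1$, and then $F(G)$ carries $\gamma_s(\cL)$.
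\end{proof}

\subsection{Comparison with Toroidal Fronts}\label{sec:compare}
The proof of Theorem~\ref{thm:main} is complete. It remains to identify our $\cL_K$ with that of \cite[Lemma 4.5]{BG}.

The projection of a Legendrian link to $\Sigma$, its front, has slope $-t/(1-t)$. Baker and Grigsby choose, on each marked horizontal or vertical circle, one of the two segments joining the markings. They perturb the resulting rectilinear curves to a front that has a point of slope $-1$, possibly a cusp, near each marking. Between these points the front consists of regular arcs that follow the chosen segments. The slopes in the interior of an arc lie in $(-1,0)$ for a horizontal segment and in $(-\infty,-1)$ for a vertical one.

\begin{proposition}
For any choice of segments and any sufficiently small such perturbation, the resulting Legendrian link $\cL$ is carried by a ribbon $F(G)$.
\end{proposition}

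\begin{proof}
Fix a small $\epsilon$. Suppose that each arc is within $\epsilon/4$ of its segment, with ends within $\epsilon/4$ of the markings. We have $t<\frac12$ in the interiors of the horizontal arcs and $t>\frac12$ in those of the vertical arcs. By compactness we can choose $h$ so that, outside the squares $Q$, these inequalities improve to $t<h$ and $t>1-h$. By \eqref{eq:U}, $\cL$ then lies in $U$ and is homotopic there to $P(G)$.

Two points of $\cL$ on one fiber of $\Pi$ have the same $t$; say $t\le\frac12$, the other case being symmetric. Both lie on horizontal arcs, and on the same one because $\epsilon$ is small. On a lift of this arc to $\R^2$ they differ by $(r,r)+(2\pi j,0)$ with $|r|<2\epsilon$ and $j\in\Z$, so their $x$--coordinates differ by a multiple of $2\pi$. But the slope is negative, so $x$ is strictly monotone along the arc, and it changes by less than $2\pi$. The points therefore coincide.
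\end{proof}

All $2^{2n}$ fronts of a diagram thus represent $\cL_K$, which also recovers \cite[Proposition 4.6]{BG}.

\begin{thebibliography}{LOSS09}

\bibitem[BI09]{BI} S.~Baader and M.~Ishikawa, \emph{Legendrian graphs and quasipositive diagrams}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{18} (2009); arXiv:math/0609592.

\bibitem[BG09]{BG} K.~L. Baker and J.~E. Grigsby, \emph{Grid diagrams and Legendrian lens space links}, J. Symplectic Geom. \textbf{7} (2009), 415--448; arXiv:0804.3048.

\bibitem[BGH08]{BGH} K.~L. Baker, J.~E. Grigsby and M.~Hedden, \emph{Grid diagrams for lens spaces and combinatorial knot Floer homology}, Int. Math. Res. Not. (2008); arXiv:0710.0359.

\bibitem[DP16]{DP} I.~Dynnikov and M.~Prasolov, \emph{Rectangular diagrams of surfaces: representability}, arXiv:1606.03497.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

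\bibitem[Gir02]{Gi} E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), Vol.~II, 405--414.

\bibitem[Hon00]{Ho} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000), 309--368.

\bibitem[Kan98]{Ka} Y.~Kanda, \emph{On the Thurston--Bennequin invariant of Legendrian knots and non exactness of Bennequin's inequality}, Invent. Math. \textbf{133} (1998), 227--242.

\bibitem[LOSS09]{LOSS} P.~Lisca, P.~Ozsv\'ath, A.~I. Stipsicz and Z.~Szab\'o, \emph{Heegaard Floer invariants of Legendrian knots in contact three-manifolds}, J. Eur. Math. Soc. \textbf{11} (2009); arXiv:0802.0628.

\bibitem[MM07]{MM} H.~Matsuda and W.~W. Menasco, \emph{On rectangular diagrams, Legendrian knots and transverse knots}, arXiv:0708.2406.

\bibitem[OST08]{OST} P.~Ozsv\'ath, Z.~Szab\'o and D.~Thurston, \emph{Legendrian knots, transverse knots and combinatorial Floer homology}, Geom. Topol. \textbf{12} (2008); arXiv:math/0611841.

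\bibitem[Pra14]{Pr1} M.~Prasolov, \emph{Rectangular diagrams of Legendrian graphs}, arXiv:1412.2267.

\bibitem[Pra24]{Pr2} M.~Prasolov, \emph{Legendrian Lavrentiev links}, arXiv:2404.13473.

\bibitem[Rud92]{Ru} L.~Rudolph, \emph{Quasipositive annuli (Constructions of quasipositive knots and links, IV)}, J. Knot Theory Ramifications \textbf{1} (1992), 451--466.

\bibitem[Ste26]{St} E.~Stenhede, \emph{An algorithm to Legendrian realize a curve on a ribbon surface}, arXiv:2604.08010.

\end{thebibliography}
\end{document}
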